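\documentclass[11pt]{amsart}
\usepackage{latexsym, amssymb, amsmath}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\M{\mathcal M}
\def\LL{\mathcal L}
\def\ev{\mathrm{ev}}
\def\vol{\mathrm{vol}}
\def\rot{\mathrm{rot}}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Lagrangian mean curvature flow at the critical time]{Singularities of Lagrangian Mean Curvature Flow at the Critical Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study mean curvature flows of monotone Lagrangians in $\C^n$ that stay embedded until the critical time. We show that every point of the limit is singular. In the Hamiltonian class of the Clifford torus, a single tangent flow that is regular at infinity forces the flow to shrink to a point. When $n=2$ we classify the smooth tangent flows of multiplicity one: the embedded ones are closed tori and the round cylinder. We also prove the Lagrangian version of Ilmanen's cylinder conjecture: an embedded orientable Lagrangian self-shrinker in $\C^2$ with bounded geometry and one cylindrical end is the round cylinder.
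\end{abstract}

\maketitle

\section{Introduction}

We study the mean curvature flow of an embedded monotone Lagrangian in $\C^n$ at the moment when its Liouville class vanishes. With the usual normalization this is the time $1/2$. Neves \cite{N1} proved that earlier singularities are modelled on unions of special Lagrangian cones. At time $1/2$ his argument gives no information, and any Lagrangian self-shrinker is a candidate model. There are many of these \cite{An, Ch, LW}. We show that few of them can occur if the flow has stayed embedded.

In every dimension, a singularity at the critical time involves the whole Lagrangian, and no tangent flow is asymptotically conical with multiplicity one (Theorem A). For a torus whose tangent flows have bounded geometry, the dimension of the limit is bounded in terms of a symplectic invariant (Theorem B). When $n=2$ we prove more. An embedded orientable Lagrangian self-shrinker with bounded geometry and a cylindrical end is $S^1\times\R$, with no assumption on its genus, its other ends, or the rate of convergence (Theorem C). We then classify the smooth multiplicity one tangent flows of embedded monotone tori at the critical time (Theorem D).

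Holomorphic discs were brought into this subject by Groh, Schwarz, Smoczyk and Zehmisch \cite{GSSZ}. They showed that Type I singularities of embedded monotone flows occur only at the critical time, and they analyzed the equivariant case. Earlier singularities in $\C^2$ are studied further in \cite{LSS, Sz}, and $F$-stable Lagrangian shrinking surfaces in \cite{St}. Ilmanen \cite{I} conjectured that an embedded self-shrinker in $\R^3$ with a cylindrical end is the cylinder. L.~Wang \cite{W2} proved this when the end converges to infinite order, and showed that an end by itself is not rigid. To our knowledge the general case is open. Theorem C is the statement for Lagrangian surfaces.

Two questions are not settled here. We do not exclude tangent flows of higher multiplicity. We also do not prove that an embedded Lagrangian self-shrinking torus in $\C^2$ is the Clifford torus; see \cite{CL, ELS, LY}, and \cite{LMY} for the analogous theorem in $\mathbb{CP}^2$.

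Section \ref{prelim} fixes notation and collects facts about holomorphic discs. The theorems are stated in Section \ref{statement}. Theorems A and B are proved in Sections \ref{A} and \ref{B}. Section \ref{shrinkers} studies self-shrinkers in $\C^2$, and Section \ref{CD} proves Theorems C and D. Examples are given in Section \ref{examples}.

\section{Preliminaries}\label{prelim}

Let $J$ and $\omega$ be the standard complex structure and symplectic form on $\C^n$, $n\geq2$. Let $\lambda=\langle Jx,\cdot\rangle$ be the Liouville form, so that $d\lambda=2\omega$. An oriented Lagrangian $L$ has a Lagrangian angle $\theta:L\to\R/2\pi\Z$, and its mean curvature is $H=J\nabla\theta$. We say that $L$ is {\em normalized monotone} if $[\lambda]=[d\theta]$ in $H^1(L;\R)$. A disc with boundary on such an $L$ has even Maslov index $\mu=\frac1\pi\oint d\theta$ and symplectic area $\pi\mu/2$.

By an {\em embedded flow} we mean a smooth mean curvature flow $(L_t)_{0\leq t<T}$ in which $L_0$ is closed, connected, oriented and normalized monotone, and every $L_t$ is embedded. The last condition is a hypothesis, since the flow need not preserve it. By \cite[Lemma 2.1]{N1},
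\begin{equation}\label{class}
[\lambda]=(1-2t)[d\theta_t].
\end{equation}
No closed embedded Lagrangian in $\C^n$ is exact \cite{Gr}, so $T\leq1/2$.

Suppose that $T=1/2$. The {\em limit set} $S$ is the compact set of accumulation points of $L_t$ as $t\to1/2$. For $x_0\in S$ and $t_j\to 1/2$ put
$$L^j=(1-2t_j)^{-1/2}(L_{t_j}-x_0).$$
By \eqref{class}, the rescaled surfaces form an isotopy of embedded Lagrangians with constant Liouville class. Hence $L^j$ is normalized monotone and Hamiltonian isotopic to $L_0$. By Huisken's monotonicity formula \cite{H}, a subsequence converges to a nonzero integral varifold $\Sigma$ satisfying
\begin{equation}\label{shrinker}
H=-x^\perp.
\end{equation}
We call $\Sigma$ a {\em tangent flow}, identifying it with the flow $\Sigma_s=\sqrt{-2s}\,\Sigma$, $s<0$. Where $\Sigma$ is a smooth submanifold of multiplicity one, the convergence is smooth \cite{Wh2}.

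On a smooth Lagrangian self-shrinker, \eqref{shrinker} says that $d\theta=\lambda$. So an oriented one is normalized monotone. It is real analytic, and with $\LL=\Delta-\langle x,\nabla\cdot\rangle$ we have
\begin{equation}\label{drift}
\LL\theta=0,\qquad \LL x=-x,\qquad \LL|x|^2=2n-2|x|^2.
\end{equation}
A proper self-shrinking plane curve is either a line through the origin, or a closed curve with positive curvature and positive support function. The unit circle is the only embedded closed one \cite{AL}.

A submanifold or varifold $L$ is {\em $r$-regular at} $p\in L$ if $L\cap B_r(p)$ is a connected, properly embedded submanifold of multiplicity one with $|A|\leq 1/(100r)$. It is then a contractible graph of small slope over $T_pL$. We say that $L$ has {\em bounded geometry} if it is $r$-regular at all its points for one $r>0$. It is {\em regular at infinity} if this holds outside some ball.

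A {\em holomorphic disc} on $L$ is a nonconstant $\tilde J$-holomorphic map $u:(\mathbb D,\partial\mathbb D)\to(\C^n,L)$, where $\tilde J$ is $\omega$-compatible and $|\tilde J-J|\leq1/10$. The next lemma is standard; compare \cite{Si}.

\begin{lemm}\label{area}
There is $c=c(n)>0$ with the following property. Let $u$ be a holomorphic disc on a Lagrangian $L$, and let $q\in u(\mathbb D)$. Suppose that $B_{r/4}(q)$ either misses $L$ or contains a point at which $L$ is $r$-regular. Then the part of $u$ in $B_{r/4}(q)$ has area at least $cr^2$.
\end{lemm}

\begin{proof}
Let $a(\rho)>0$ be the area of $u$ in $B_\rho(q)$. For almost every $\rho<r/4$, the part of $u$ on $\partial B_\rho(q)$ consists of loops and of arcs with endpoints on $L$. Let $\ell(\rho)$ be their total length. Close each arc by a path in the graphical piece of $L$ that is at most twice as long. Since $\lambda$ is exact on this piece, Stokes' theorem and the isoperimetric inequality for loops give $a\leq C\ell^2$. The coarea formula gives $\ell\leq Ca'$. Thus $(\sqrt a)'$ is bounded below, and we integrate.
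\end{proof}

\begin{cor}\label{cross}
For $r,a>0$ there is $D=D(n,r,a)$ with the following property. If $L$ is $r$-regular at all its points in $B_{R+D}(y)\setminus B_R(y)$, then no holomorphic disc of area at most $a$ meets both $B_R(y)$ and the complement of $B_{R+D}(y)$.
\end{cor}

\begin{proof}
Take an integer $N>a/(cr^2)$ and $D=Nr$. A disc meeting both sets contains points $q_i$ with $|q_i-y|=R+(i-\frac12)r$ for $1\leq i\leq N$. The balls $B_{r/4}(q_i)$ are disjoint, so Lemma \ref{area} gives area greater than $a$.
\end{proof}

We use the following known facts. In each, $L$ is properly embedded, oriented and normalized monotone.

\begin{itemize}
\item[(F1)] Discs of Maslov index two have the least possible area $\pi$. Hence they are simple \cite{La} and cannot bubble. A sequence of them in a fixed compact set subconverges smoothly after reparametrization, also when $L$ and $\tilde J$ vary in convergent sequences \cite{Fr}.
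\item[(F2)] For generic $\tilde J$, which can be taken arbitrarily close to $J$ in any $C^m$ norm, the unparametrized discs of Maslov index two form a manifold $\M$ of dimension $n-1$ without boundary \cite{MS, BC}. Discs with a marked boundary point form an oriented circle bundle $\M_1\to\M$, with an evaluation map $\ev:\M_1\to L$.
\item[(F3)] If $L$ is closed, then every point of $L$ lies on the boundary of a $J$-holomorphic disc of Maslov index at most $n+1$. This is the uniruling theorem of Biran and Cornea \cite{BC} for displaceable monotone Lagrangians, combined with Gromov compactness.
\item[(F4)] If $L$ is a torus, the part $\M_1(\beta)$ of $\M_1$ in a class $\beta\in\pi_2(\C^n,L)$ is a closed oriented $n$-manifold. The degree $n_\beta$ of $\ev$ on it is independent of $\tilde J$ and invariant under Hamiltonian isotopy \cite{EP, Cho, Au}.
\end{itemize}

The {\em rank} of a monotone torus $L$ is the dimension of the span in $H_1(L;\Q)$ of the classes $\partial\beta$ with $n_\beta\neq0$. The Clifford torus $\{|z_1|=\dots=|z_n|=1\}$ has rank $n$, and the Chekanov torus in $\C^2$ has rank one \cite{Cho, EP}.

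\section{Statement of results}\label{statement}

The idea behind the first two theorems is the following. By \eqref{class} and (F3), through every point of $L_t$ there is a holomorphic disc of area $O(1-2t)$. A large flat sheet leaves no room for such a disc, so no part of $L_t$ can stay flat and isolated. Where the geometry is bounded at the scale $\sqrt{1-2t}$, the discs are also short, and the directions they sweep out must collapse.

\begin{thma}
Let $(L_t)$ be an embedded flow in $\C^n$ with $T=1/2$.
\begin{itemize}
\item[(i)] There is $r_0=r_0(n)$ such that no tangent flow is $r_0$-regular at any point. In particular, no tangent flow is a multiplicity one plane or is asymptotic with multiplicity one to a regular cone, and every point of $S$ is singular.
\item[(ii)] Either $S$ has Hausdorff dimension at most $n-1$ and $\vol(L_t)\to0$, or some tangent flow is a plane of multiplicity at least two.
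\end{itemize}
\end{thma}

\begin{thmb}
Let $(L_t)$ be an embedded flow in $\C^n$ with $T=1/2$, where $L_0$ is a torus of rank $k$.
\begin{itemize}
\item[(i)] Suppose that $k=n$, as is the case if $L_0$ is Hamiltonian isotopic to the Clifford torus. If one tangent flow is regular at infinity, then it is compact and $L_t$ shrinks to a point.
\item[(ii)] A tangent flow with bounded geometry splits off at most $n-k$ lines. If all tangent flows have bounded geometry, then $S$ has Hausdorff dimension at most $n-k$.
\end{itemize}
\end{thmb}

Now let $n=2$. An end $E$ of a self-shrinker is {\em conical} if $|A|\leq C/|x|$ on $E$. It is {\em cylindrical} if there is a unit vector $e$ such that $E$ stays a bounded distance from the ray $\R_+e$ and, for every sequence $R_j\to\infty$, the surfaces $E-R_je$ subconverge smoothly to $\gamma\times\R e$. Here $\gamma$ is a closed self-shrinking curve, possibly multiply covered, in the complex line orthogonal to $e$. The {\em round cylinder} is any unitary image of $S^1\times\R$.

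\begin{thmc}
Let $\Sigma\subset\C^2$ be a connected, properly embedded, orientable Lagrangian self-shrinker with bounded geometry. Then $\Sigma$ is a closed torus, or all its ends are conical, or it is the round cylinder.
\end{thmc}

The hypothesis of bounded geometry holds if $\Sigma$ has finitely many ends, smoothly asymptotic with multiplicity one to round half-cylinders and to cones over embedded curves, with disjoint links at infinity.

We call a tangent flow {\em smooth} if it is a proper immersion with bounded second fundamental form to which the $L^j$ converge smoothly on compact sets. It has {\em multiplicity one} if this immersion is injective almost everywhere. At a Type I singularity every tangent flow is smooth in this sense \cite{H}. A closed orientable embedded Lagrangian in $\C^2$ is a torus, so the next theorem covers all embedded flows in $\C^2$.

\begin{thmd}
Let $(L_t)$ be an embedded flow in $\C^2$ with $T=1/2$, and let $\Sigma$ be a smooth tangent flow of multiplicity one. Then one of the following holds.
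\begin{itemize}
\item[(i)] $\Sigma$ is a closed self-shrinking torus and $L_t$ shrinks to a point.
\item[(ii)] $\Sigma$ is a finite union of cylinders $\gamma\times\R$ over closed self-shrinking curves.
\end{itemize}
If $\Sigma$ is embedded, then in case {\rm(ii)} it is one round cylinder and $L_0$ is not Hamiltonian isotopic to the Clifford torus.
\end{thmd}

When $\Sigma$ is embedded in case (i), the whole rescaled flow converges smoothly to $\Sigma$ by \cite{Sc}. Neves \cite[Question 7.4]{N2} asked for conditions under which a torus shrinks to a point and converges to the Clifford torus after rescaling. Tori lying in a round sphere were treated in \cite{CLM}. In the Clifford class, Theorem D shows that one smooth embedded multiplicity one tangent flow at the critical time gives extinction at a point and convergence. Identifying the limit is the uniqueness problem mentioned in the introduction.

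\section{Proof of Theorem A}\label{A}

Suppose that a tangent flow $\Sigma$ is $r$-regular at $p$. The convergence of $L^j$ is smooth on compact subsets of $B_r(p)$. So for large $j$, $L^j$ is $r/2$-regular at a point $p_j$ near $p$. By (F3), $p_j$ lies on a holomorphic disc of area at most $\pi(n+1)/2$. Lemma \ref{area} gives
$$c\,r^2/4\leq\pi(n+1)/2,$$
which bounds $r$ in terms of $n$. A multiplicity one plane has $r$-regular points for every $r$, and so does a submanifold asymptotic with multiplicity one to a regular cone. This proves (i).

For (ii), regard $(L_t)$ as a Brakke flow that is empty after time $1/2$. White's stratification theorem \cite{Wh1} says the following:
\begin{equation}\label{strat}
\parbox{0.82\textwidth}{the set of points of $S$ at which no tangent flow splits off more than $d$ lines has Hausdorff dimension at most $d$.}
\end{equation}
A tangent flow that splits off $n$ lines is a plane, and its multiplicity is at least two by (i). If there is no such tangent flow, then $\dim S\leq n-1$. In that case $S$ can be covered by finitely many open balls $B_{r_i}$ with $\sum r_i^n$ as small as we like. These balls contain $L_t$ for $t$ close to $1/2$. The monotonicity formula gives uniform area ratio bounds, so $\vol(L_t)\leq C\sum r_i^n$. \qed

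\section{Proof of Theorem B}\label{B}

We build a $k$-dimensional cycle out of chains of $k$ discs. This imitates the use of chains of rational curves to bound Fano varieties \cite{KMM}.

\begin{prop}\label{chain}
Let $L$ be an embedded normalized monotone torus of rank $k$ in $\C^n$, and let $D=D(n,r,\pi)$. Suppose that $L$ meets $B_R$ and is $r$-regular at all its points in $B_{R+kD}\setminus B_R$. Then the map
$$H_k(L\cap B_{R+kD};\Q)\longrightarrow H_k(L;\Q)$$
is nonzero. In particular, if $k=n$ then $L\subset B_{R+nD}$.
\end{prop}

\begin{proof}
Fix a generic $\tilde J$. Choose classes $\beta_1,\dots,\beta_k$ with $n_{\beta_i}\neq0$ and with linearly independent boundaries. Identify $L$ with $\R^n/\Z^n$, so that $H_i(L;\Q)=\Lambda^iH_1(L;\Q)$. We construct closed oriented $i$-manifolds $X_i$ and smooth maps $g_i:X_i\to L\cap B_{R+iD}$ that represent nonzero multiples of $\partial\beta_1\wedge\dots\wedge\partial\beta_i$. For $g_0$ take a point of $L\cap B_R$.

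Given $g_i$ with $i<k$, write $\beta=\beta_{i+1}$. Perturb $g_i$ slightly so that it is transverse to $\ev:\M_1(\beta)\to L$. The fibre product
$$Y=\{(y,m)\in X_i\times\M_1(\beta)\,:\,g_i(y)=\ev(m)\}$$
is a closed oriented $i$-manifold, and $Y\to X_i$ has degree $n_\beta$ over each component. So the induced map $g:Y\to L$ represents $n_\beta\,g_{i*}[X_i]$.

The automorphisms of $\mathbb D$ that fix a boundary point form a contractible group. We can therefore parametrize the boundaries of the discs in $Y$ smoothly, starting at their marked points. This gives a map $g_{i+1}$ from $X_{i+1}=Y\times\R/\Z$ to $L$. Its image lies in $B_{R+(i+1)D}$ by Corollary \ref{cross}.

Maps into a torus are determined up to homotopy by their effect on $H_1$. Hence $g_{i+1}$ is homotopic to $(y,s)\mapsto g(y)+s\,\partial\beta$, and it represents $\pm n_\beta\,g_{i*}[X_i]\wedge\partial\beta$. This completes the induction. When $k=n$, the map $g_n$ has nonzero degree and so is onto.
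\end{proof}

\begin{proof}[Proof of Theorem B]
Each $L^j$ has rank $k$ by (F4). Let $\Sigma$ be a tangent flow at $x_0$ that is regular at infinity. There are $r$ and $R$ such that, for all large $j$, $L^j$ meets $B_R$ and is $r$-regular at its points in $B_{R+kD}\setminus B_R$. So Proposition \ref{chain} applies to $L^j$.

If $k=n$, then $L^j\subset B_{R+nD}$, so $\Sigma$ is compact. Moreover $L_{t_j}$ lies in the ball of radius $(R+nD)\sqrt{1-2t_j}$ about $x_0$. By the maximum principle, so does $L_t$ for $t\geq t_j$. This proves (i).

Now suppose that $\Sigma=\Sigma'\times\R^d$ has bounded geometry. By smooth convergence, for large $j$ the set $L^j\cap B_{R+kD}$ lies in a subset of $L^j$ diffeomorphic to $K\times[0,1]^d$. Here $K\subset\Sigma'$ is a compact manifold with boundary, of dimension $n-d$. This subset has no homology above dimension $n-d$, so $k\leq n-d$. The bound on $\dim S$ follows from \eqref{strat}.
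\end{proof}

\section{Self-shrinkers in $\C^2$}\label{shrinkers}

In this section $\Sigma$ is a properly immersed Lagrangian self-shrinker in $\C^2$ with bounded second fundamental form. It has bounded area ratios, by \cite{DX} and the monotonicity formula. Since $|x^\perp|=|H|$ is bounded, $|x|$ has no critical points outside a ball. Hence $\Sigma$ has finitely many ends. Each end $E$ is a half-cylinder, foliated by the circles $E_R=E\cap\{|x|=R\}$.

The following lemma is analogous to L.~Wang's description \cite{W3} of ends in $\R^3$.

\begin{lemm}\label{ends}
Every end of $\Sigma$ is conical or cylindrical.
\end{lemm}

\begin{proof}
{\em Case 1: $|A|\to0$ on $E$.} The evolution equation for $|A|^2$ gives
$$\LL|A|^2\geq2|A|^2-C|A|^4.$$
By \eqref{drift}, $\LL|x|^{-a}=a|x|^{-a}+O(|x|^{-a-2})$. Far out on $E$ we thus have $\LL|A|^2\geq\frac32|A|^2$ and $\LL|x|^{-1}\leq\frac32|x|^{-1}$. The maximum principle gives $|A|^2\leq C|x|^{-1}$. It follows that $\LL|A|^2\geq(2-C'|x|^{-1})|A|^2$. The function $|x|^{-2}-|x|^{-5/2}$ satisfies the opposite inequality for large $|x|$, so $|A|^2\leq C|x|^{-2}$.

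\smallskip
{\em Case 2: there are $q_j\in E$ with $|q_j|\to\infty$ and $|A|(q_j)\geq\delta>0$.} We may assume that $q_j/|q_j|\to e$. The flows $\Sigma_s-q_j$, based at $q_j$, subconverge smoothly to a connected, proper, nonflat flow defined for all $s<0$. On $\Sigma_s$ we have $|x^\perp|\leq C\sqrt{-s}$, so $e$ is tangent to the limit. Since the limit is Lagrangian, $Je$ is normal to it. It is therefore a translate of $\gamma_s\times\R e$, where $\gamma_s$ is a curve shortening flow in the complex line orthogonal to $e$. This flow has bounded length ratios and curvature $|\kappa|\leq C/\sqrt{-s}$.

We claim that $\gamma_s$ is closed. Suppose not. We use a barrier argument in the spirit of \cite{GK}. Put $\tau=-\frac12\log(-2s)$, $y=e^\tau x$ and $v=e^{-2\tau}\kappa^2$. On the rescaled curves, with time derivatives taken along the normal trajectories of $\gamma_s$, we have $v\leq C_0$ and
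$$(\partial_\tau-\Delta)v\leq(2v-2)v,\qquad(\partial_\tau-\Delta)|y|^{2N}\geq2N|y|^{2N}-4N^2|y|^{2N-2}.$$
As $\tau\to-\infty$, the rescaled curves subconverge to proper self-shrinking curves. No component of such a limit is closed, because $\gamma_s$ is connected and noncompact. So the limits are unions of lines, and $v\to0$ locally uniformly.

Fix an integer $N>C_0+1$. Let $b=K+|y|^{2N}$, with $K$ so large that $(\partial_\tau-\Delta)b\geq-b/2$ everywhere. Choose $R$ so that $(\partial_\tau-\Delta)b\geq2C_0b$ for $|y|\geq R$. Then choose $\tau_1$ so that $v\leq1/4$ for $|y|\leq R$ and $\tau\leq\tau_1$. For $\tau\leq\tau_1$ we obtain $(\partial_\tau-\Delta)b\geq(2v-1)b$ everywhere. The maximum principle gives
$$v\leq C_0K^{-1}e^{-(\tau-\tau_0)}\,b\qquad\mbox{for }\tau_0\leq\tau\leq\tau_1.$$
Letting $\tau_0\to-\infty$, we find that $v=0$ for $\tau\leq\tau_1$, and hence for all $\tau$. This contradiction proves the claim.

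By the claim, the circles $E_{|q_j|}$ have bounded length. The integral curves of $|x|\,x^\top/|x^\top|^2$ foliate $E$ and are parametrized by $R=|x|$. Along them
$$\left|\frac{d}{dR}\,\frac{x}{|x|}\right|=\frac{|x^\perp|}{R\,|x^\top|}\leq\frac{C}{R^2}.$$
Each of these curves passes within a bounded distance of every $q_j$. Hence $|x/|x|-e|\leq C/|x|$ on $E$, so $E$ stays a bounded distance from $\R_+e$.

Finally, $\Sigma_s-Re$ is the parabolic rescaling of the flow $\Sigma_s$ about the point $(e,0)$ by the factor $R$. By the monotonicity formula, every subsequential limit as $R\to\infty$ is self-shrinking. As above, it is invariant under translation by $e$. The part coming from $E$ is proper, has connected cross-section, and stays a bounded distance from $\R e$. It is therefore $\gamma\times\R e$ for a closed self-shrinking curve $\gamma$.
\end{proof}

The next proposition is the rigidity statement behind Theorems C and D. The radial projection of $\Sigma$ to $S^3$ turns out to be a saddle surface, and the two ends close it up to a sphere. We then apply Hopf's index argument, as is done for saddle spheres in \cite{GMT}. No information on the rate of convergence of the ends is needed.

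\begin{prop}\label{annulus}
If $\Sigma$ is an annulus and both its ends are cylindrical, then $\Sigma=\gamma\times\R e$ for a closed self-shrinking curve $\gamma$.
\end{prop}

\begin{proof}
Suppose first that $\Sigma$ lies in a hyperplane $\{\langle x,a\rangle=0\}$. Then $Ja$ is everywhere tangent, so $\Sigma$ splits off a line and we are done. We assume that $\Sigma$ lies in no such hyperplane and derive a contradiction.

\smallskip
{\em Step 1: $H$ has no zeros.} Since $\LL\theta=0$, near a zero of $\nabla\theta$ the function $\theta$ is a constant plus a harmonic polynomial of degree at least two plus higher order terms. So the zeros are isolated and have negative index. A closed self-shrinking curve has nowhere vanishing curvature. Hence, for large $R$, $\nabla\theta$ is nonzero and almost tangent to $E_R$ along $E_R$. The Poincar\'e--Hopf theorem on the annulus shows that $\nabla\theta$ has no zeros.

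Let $\nu$ be a unit normal field orthogonal to $H$, and put $B=\langle A,\nu\rangle$. The tensor $B$ is trace free. By \eqref{shrinker}, $x^\perp\neq0$ and $\langle x,\nu\rangle=0$.

\smallskip
{\em Step 2: projective charts.} Let $f_1,\dots,f_4$ be an orthonormal basis of $\R^4$. Where $\langle x,f_3\rangle\neq0$ and $\langle\nu,f_4\rangle\neq0$, put
$$\xi=\frac{\langle x,f_1\rangle+i\langle x,f_2\rangle}{\langle x,f_3\rangle},\qquad u=\frac{\langle x,f_4\rangle}{\langle x,f_3\rangle}.$$
A tangent vector in the kernel of $d\xi$ lies in the span of $x$ and $f_4$. Pairing with $\nu$ shows that it is a multiple of $x$, so it is zero. Thus $\xi$ is a local coordinate, and $x=\langle x,f_3\rangle\,(\xi,1,u(\xi))$. Since $\nu$ is orthogonal to $x$ and to $T\Sigma$,
\begin{equation}\label{chart}
Du=-\frac{(\langle\nu,f_1\rangle,\langle\nu,f_2\rangle)}{\langle\nu,f_4\rangle},\qquad B=\langle x,f_3\rangle\langle\nu,f_4\rangle\,D^2u.
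\end{equation}
In particular $\det D^2u<0$ wherever $B\neq0$. Every point lies in such a chart: take $f_3=x^\perp/|x^\perp|$ and $f_4=\nu$ at that point.

Away from the zeros of $B$, let $\mathcal F$ be the line field given by its positive eigendirection. In a chart, write the trace free part of $D^2u$ as $w\mapsto\alpha\bar w$, with $\alpha\in\C\setminus\{0\}$. The directions on which an indefinite form is positive make up an interval. So along any loop, $\mathcal F$ turns by half the winding number of $\alpha$, relative to the $\xi$-frame.

Fix $p\in\Sigma$. The function $\langle x,\nu(p)\rangle$ vanishes to second order at $p$ and is not identically zero. By \eqref{drift}, its leading term is a harmonic polynomial of some degree $l\geq2$. In a chart around $p$, the difference between $u$ and its affine Taylor polynomial at $p$ is a nonzero multiple of $\langle x,\nu(p)\rangle/\langle x,f_3\rangle$. After an affine change of $\xi$, its leading term is $\mathrm{Re}\,\xi^l$. This has two consequences:
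\begin{itemize}
\item[(a)] the zeros of $B$ are isolated, and at each of them $\mathcal F$ has index $-(l-2)/2<0$;
\item[(b)] every level set of the map $Du$ is discrete.
\end{itemize}

\smallskip
{\em Step 3: the ends.} Let $E$ be an end with direction $e$, and take $f_3=e$ and $f_4=Je$. On $\gamma\times\R e$ the unit normals orthogonal to $H$ are $\pm Je$. Hence $\nu\to\pm Je$ along $E$. So the chart is defined far out on $E$, and $Du\to0$ by \eqref{chart}.

The limit curves $\gamma$ are star-shaped about the origin. Thus $|\xi|$ is comparable to $1/|x|$, and $\xi$ is a covering of a punctured disc, of some degree $m\geq1$. We use $\zeta=\xi^{1/m}$ as a coordinate on the end and fill in the puncture $\zeta=0$. The map $Du$ extends continuously, with value zero there.

By (b), there is a small $\varepsilon$ with $Du\neq0$ on $\{|\zeta|=\varepsilon\}$. Let $\delta>0$ be a regular value of $|Du|$ that is smaller than its minimum on this circle. Let $\Gamma$ be the outer boundary of the component of $\{|Du|<\delta\}$ that contains the puncture. Then $\Gamma$ is a smooth Jordan curve around $\zeta=0$. Orient it counterclockwise, with tangent vector $\mathbf t$. Since $d\xi=m\zeta^{m-1}d\zeta$, the vector $\mathbf t$ winds $m$ times in the $\xi$-frame.

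On $\Gamma$ we have $D^2u\neq0$, because $\delta$ is a regular value. So $\det D^2u<0$ there. Thus $Du$ is an orientation reversing local diffeomorphism near $\Gamma$. It maps $\Gamma$ into the circle of radius $\delta$, and maps the inner side of $\Gamma$ to the inside of this circle. Therefore $Du|_\Gamma$ runs monotonically clockwise around the circle, say $d\geq1$ times. Its derivative $D^2u\,\mathbf t$ has winding number $-d$.

Removing the trace deforms $D^2u$ through invertible matrices, so $\alpha\bar{\mathbf t}$ also has winding number $-d$. Hence $\alpha$ has winding number $m-d$. The number of turns of $\mathcal F$ relative to $\mathbf t$ along $\Gamma$ is therefore
\begin{equation}\label{turns}
\rot(\Gamma)=\frac{m-d}{2}-m=-\frac{m+d}{2}<0.
\end{equation}

\smallskip
{\em Step 4: the count.} Let $\Gamma_1$ and $\Gamma_2$ be these curves on the two ends. Filling in both punctures makes $\Sigma$ a sphere. Extend $\mathcal F$ over the disc bounded by $\Gamma_i$ with one singular point, which has index $1+\rot(\Gamma_i)$. The Poincar\'e--Hopf theorem gives
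$$2=\bigl(1+\rot(\Gamma_1)\bigr)+\bigl(1+\rot(\Gamma_2)\bigr)+\sum\mathrm{ind}\,\mathcal F,$$
where the sum runs over the zeros of $B$ between $\Gamma_1$ and $\Gamma_2$. By (a) and \eqref{turns}, the right-hand side is less than $2$. This is the desired contradiction.
\end{proof}

\section{Proofs of Theorems C and D}\label{CD}

In both proofs we show that there are no conical ends and that the topology is that of an annulus. For Theorem C, the circles of a cylindrical end bound holomorphic discs, and we show that this family sweeps out the whole surface. The idea of controlling $\pi_1$ by the degree of an evaluation map is familiar for closed Lagrangians; see for instance \cite{Da}.

\begin{proof}[Proof of Theorem C]
If $\Sigma$ is compact, then it is a torus. Indeed, its normal Euler number vanishes, and $J$ identifies the tangent and normal bundles. By Lemma \ref{ends}, we may therefore assume that $\Sigma$ has a cylindrical end $E$, with direction $e$.

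Since $\Sigma$ has bounded geometry, a subsequence of $\Sigma-je$ converges smoothly with multiplicity one to an embedded self-shrinker. The component coming from $E$ is $Z=\gamma\times\R e$ with $\gamma$ embedded, so $\gamma$ is the unit circle. After a unitary transformation, $Z=\{|z_1|=1,\ \mathrm{Im}\,z_2=0\}$. Choose $p_j\in E$ with $p_j-je\to p\in Z$.

Let $u=(u_1,u_2)$ be a $J$-holomorphic disc on $Z$ of Maslov index two. Then $u_2$ is a real constant and $u_1$ is an automorphism of the unit disc. The linearized problem splits into two line bundles of Maslov indices $2$ and $0$, so $u$ is regular. For $Z$, the evaluation map $\M_1\to Z$ is a diffeomorphism.

Choose $\tilde J_j$ generic for $\Sigma$ as in (F2), with $\|\tilde J_j-J\|_{C^j}\leq1/(10j)$. By Corollary \ref{cross}, the discs of Maslov index two on $\Sigma$ have diameter at most a constant $D'$ independent of $j$. By (F1), $\ev:\M_1\to\Sigma$ is proper for each $j$. Also by (F1), any sequence of such discs with marked point at $p_j$ subconverges, after translation by $-je$, to the unique disc on $Z$ through $p$. The implicit function theorem now shows that, for large $j$, the point $p_j$ is a regular value of $\ev$ with exactly one preimage. Fix such a $j$, and let $N$ be the component of $\M_1$ containing this preimage.

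The map $\ev:N\to\Sigma$ is proper and has degree one modulo two, so it is onto. In particular $N$ is noncompact. It is a circle bundle over a connected $1$-manifold, so it is an annulus.

Let $\hat\Sigma\to\Sigma$ be the covering associated with $\ev_*\pi_1(N)$. The lift $N\to\hat\Sigma$ is proper and has a regular value with one preimage, so it too is onto. Hence $p_j$ has only one preimage in $\hat\Sigma$, and the covering is trivial. Thus $\pi_1(\Sigma)$ is generated by the boundary of a disc. This loop has Maslov index two, so $\pi_1(\Sigma)=\Z$. Being orientable, $\Sigma$ is an annulus.

Since $\ev$ is onto, every point $q\in\Sigma$ lies on a noncontractible loop of diameter at most $D'$. If $q$ were far out on a conical end, the component of $\Sigma\cap B_{2D'}(q)$ through $q$ would be contractible. So there is no conical end, and both ends are cylindrical by Lemma \ref{ends}. Proposition \ref{annulus} gives $\Sigma=\gamma\times\R e$. As $\Sigma$ is embedded, $\gamma$ is the unit circle.
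\end{proof}

For Theorem D we use the uniqueness of conical ends. It is due to L.~Wang \cite{W1} for hypersurfaces and to Khan \cite{K} in any codimension. It says that properly immersed self-shrinking ends which are smoothly asymptotic to the same immersed cone, with any multiplicities, cover a common end that is asymptotic to the cone with multiplicity one.

\begin{proof}[Proof of Theorem D]
Suppose that $\Sigma$ has a compact component. Since $L^j$ is connected, for large $j$ it is a small graph over this component. So the component is all of $\Sigma$ and is a torus. As in the proof of Theorem B, $L_t$ shrinks to a point. This is case (i). From now on, all components of $\Sigma$ are noncompact.

We claim that $\Sigma$ has no conical end. Suppose that its conical ends are $E_1,\dots,E_m$, with $m\geq1$. The flow $\sqrt{-2s}\,E_i$ has locally bounded curvature away from the origin. As $s\to0$ it converges smoothly to the cone over a closed immersed curve $\Lambda_i\subset S^3$. This curve is real analytic, by parabolic regularity.

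Since $\Sigma$ has multiplicity one, the uniqueness theorem shows that no $\Lambda_i$ is multiply covered and that no two of them have the same image. By analyticity, $\bigcup\Lambda_i$ has only finitely many multiple points. Choose $e\in\Lambda_1$ that is neither a multiple point nor the direction of a cylindrical end. Near $e$, the surfaces $\Sigma/R$ converge smoothly to a single sheet as $R\to\infty$. So for some $\varepsilon>0$ and all large $R$, $\Sigma$ has a point at which it is $\varepsilon R$-regular. This contradicts Theorem A(i) and proves the claim.

By Lemma \ref{ends}, all ends are cylindrical. Let $\Sigma'$ be a component of $\Sigma$, and let $R$ be large. For large $j$, the compact surface $\Sigma'\cap\overline{B_R}$ embeds in the torus $L^j$. Its boundary circles have nonzero Maslov index, so they are noncontractible in $L^j$. A compact connected subsurface of a torus with nonempty noncontractible boundary is an annulus. Proposition \ref{annulus} now gives $\Sigma'=\gamma\times\R e$. There are finitely many components, so we are in case (ii).

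Finally, suppose that $\Sigma$ is embedded in case (ii). Each component is then a round cylinder
$$Z_e=\{x\,:\,\langle x,Je\rangle=0,\ |x|^2-\langle x,e\rangle^2=1\}.$$
Any two of these intersect. Indeed, if $e'\neq\pm e$, take $x\neq0$ orthogonal to $Je$, $Je'$ and $e-e'$. Then $x$ is not parallel to $e$, and a multiple of $x$ lies in $Z_e\cap Z_{e'}$. So $\Sigma$ is a single round cylinder. It has bounded geometry and splits off a line. By Theorem B(ii), $L_0$ has rank at most one, whereas the Clifford torus has rank two.
\end{proof}

\section{Examples}\label{examples}

Both cases of Theorem D occur. The Clifford torus gives case (i). For case (ii), let $\gamma\subset\C$ be a unit circle centred far from the origin, and put
$$L_0=\{(\gamma\cos\alpha,\gamma\sin\alpha)\,:\,\alpha\in\R/2\pi\Z\}.$$
This is a normalized monotone Chekanov torus. Its flow stays embedded and collapses onto a circle at time $1/2$, with the round cylinder as tangent flow \cite{GSSZ, Lo}.

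The product of $a$ such flows with $b$ shrinking unit circles is an embedded flow in $\C^n$ with $n=2a+b$. It has rank $k=a+b$, and its limit set is a torus of dimension $a=n-k$. So the bound in Theorem B(ii) is attained.

Embeddedness cannot be dropped from Theorem A. Take a closed immersed plane curve with rotation number one and signed area zero. Dilate it by a large factor, and perturb it slightly so that its signed area is $\pi$. The product of this curve with itself is a normalized monotone immersed torus with small curvature. Its flow is smooth beyond time $1/2$.

In Theorem C, the cylinders over the other closed self-shrinking curves show that embeddedness is needed. The plane has one conical end, and so does the embedded M\"obius band of Lee and Wang \cite{LW}. We do not know whether there is a nonflat, embedded, orientable example with conical ends. By Theorem D, it could not be a multiplicity one tangent flow of an embedded monotone torus.

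\end{document}
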